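# The full centralizer of the Macdonald–Koornwinder operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Letzter and Stokman proved that the Weyl group invariant difference operators commuting with a Macdonald operator are exactly Cherednik's operators. We remove the invariance hypothesis. We compute the whole centralizer for every root system, including Koornwinder's case, for all complex multiplicities and every $q$ that is not a root of unity. It is an explicit ring of quasi-invariants, and it is free over Cherednik's algebra. The main step is to determine exactly the poles of the Harish-Chandra series in the spectral variable.

## 1. Introduction

### 1.1. Setting

We use the three cases of [M, LS]. Let $R$ be a reduced irreducible root system spanning an $n$-dimensional Euclidean space $V$, with Weyl group $W$. Define a root system $\Sigma$ and lattices $L,L'$ as follows, where $P$ denotes the weight lattice.

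| case | $\Sigma$ | $L$ | $L'$ |
|---|---|---|---|
| **a** | $R$ | $P(R)$ | $P(R^\vee)$ |
| **b** | $R^\vee$ | $P(R^\vee)$ | $P(R^\vee)$ |
| **c** ($R=C_n$) | $\{\pm\epsilon_i,\ \pm\epsilon_i\pm\epsilon_j\}$ | $\mathbb Z^n$ | $\mathbb Z^n$ |

In cases **a** and **b**, long roots of $R$ have squared length 2. Fix a basis $\Delta$ of $\Sigma$, with positive roots $\Sigma^+$. Put $Q=\mathbb Z\Delta$ and $Q_+=\mathbb Z_{\ge0}\Delta$, and write $x\le x'$ if $x'-x\in Q_+$. Throughout, $q\in\mathbb C^\times$ is not a root of unity, and a value of $\log q$ is fixed.

Call the roots $\pm\epsilon_i$ in case **c** *special*, and all other roots *ordinary*. For $a\in\Sigma$, let $a'\in R^\vee$ be the positive multiple of $a$. Put $\upsilon_a=a'/2$ for ordinary $a$ and $\upsilon_a=a'$ for special $a$. The orthogonal projection of $L'$ to $\mathbb Ra$ is then $\mathbb Z\upsilon_a$. Put $q_a=q^{\langle\upsilon_a,a\rangle}$, which equals $q$ in cases **a** and **c**.

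The multiplicity $k$ consists of a $W$-invariant complex function $k_a$ on the ordinary roots and, in case **c**, four more complex numbers $\kappa_1,\dots,\kappa_4$. Put $t_a=q^{k_a}$. The Askey–Wilson parameters and their duals are
$$(u_1,u_2,u_3,u_4)=(q^{\kappa_1},-q^{\kappa_2},q^{\frac12+\kappa_3},-q^{\frac12+\kappa_4}),$$
$$u_1'=q^{(\kappa_1+\dots+\kappa_4)/2},\qquad u_i'=u_1u_i/u_1'\quad(i=2,3,4).$$
Define $\rho\in V_{\mathbb C}$ by $\langle\rho,a'\rangle=k_a$ for ordinary $a\in\Delta$ and $\langle\rho,a'\rangle=(\kappa_1+\dots+\kappa_4)/2$ for special $a\in\Delta$.

Let $\mathcal Q$ be the fraction field of $\mathbb C[L]$, with monomials $z^x$. Let $\mathcal R\subset\mathcal Q$ be the algebra generated by the functions $(1-rz^a)^{-1}$, for $r\in\mathbb C$ and $a\in\Sigma$. It embeds in the ring $\mathbb C[[z^{-\Delta}]]$ of power series in the $z^{-a}$, $a\in\Delta$.

For a coefficient ring $K$, let $\mathbb D_K$ be the algebra of finite sums $\sum_{\nu\in L'}d_\nu t(\nu)$ with $d_\nu\in K$, where
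$$t(\nu)z^x=q^{-\langle\nu,x\rangle}z^xt(\nu).$$
The $\nu$ with $d_\nu\ne0$ are the *steps* of the operator. The group $W$ acts on $\mathbb D_{\mathcal Q}$ by $z^x\mapsto z^{wx}$ and $t(\nu)\mapsto t(w\nu)$.

Let $A'=\mathbb C[L']$, with monomials $\xi^\nu$, be the coordinate ring of $\mathbb T=\operatorname{Hom}(L',\mathbb C^\times)$. Put $A_0'=(A')^W$ and $m_\nu=\sum_{\mu\in W\nu}\xi^\mu$. The Harish-Chandra homomorphism $\gamma:\mathbb D_{\mathbb C[[z^{-\Delta}]]}\to A'$ replaces each coefficient by its constant term and $t(\nu)$ by $q^{\langle\rho,\nu\rangle}\xi^\nu$.

Cherednik's operators $D_p$, for $p\in A_0'$, form a commutative algebra $\mathcal C\subset\mathbb D_{\mathcal R}^W$ [LS, Definition 2.8]. The Macdonald and Koornwinder operators are the $D_{m_\nu}$ with $\nu\neq0$ minuscule or quasi-minuscule.

### 1.2. Previous results

- Letzter and Stokman [LS, Theorem 3.15] proved, for $0<q<1$, that the centralizer of a Macdonald operator in the *invariant* algebra $\mathbb D_{\mathcal R}^W$ is $\mathcal C$. They obtained the same conclusion in $\mathbb D_{\mathcal R}$ under a genericity condition on $k$ [LS, Corollary 4.11].
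- When all multiplicities are integral, further commuting operators are indexed by quasi-invariants. They were constructed by Etingof and Styrkas [ES] in type A and by Chalykh [C] in general; see also [CE]. A remark following [ES, Theorem 4.4] asserts, without proof, that the construction there gives the centralizer of the whole commuting family.
- Felder and Varchenko [FV] computed the full centralizer of the elliptic $A_1$ operator at integer coupling.
- For rational *differential* operators with a mixture of integral and non-integral multiplicities, Berest and Chalykh [BC] constructed maximal commutative algebras of quasi-invariants.
- Stokman [S] bounded the poles of the Harish-Chandra series by an explicit divisor independent of $k$, for $0<q<1$ and real $k$.
- Braverman, Etingof and Finkelberg [BEF, Remark 6.4], using [ER], showed that the $q$-quasi-invariants of a reduced root system with integer multiplicities are Cohen–Macaulay for generic $q$.

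To my knowledge, the full centralizer has not previously been determined for arbitrary multiplicities.

### 1.3. New results

For $a\in\Sigma$ define
$$\Lambda_a=\{q_a^j:j\ge1\},\quad U_a=\{t_a\}\qquad(a\text{ ordinary}),$$
$$\Lambda_a=\{\pm q^{j/2}:j\ge1\},\quad U_a=\{u_1',u_2',u_3',u_4'\}\qquad(a\text{ special}).$$
Call the integer $j$ the *level* of the element. Each $e\in\Lambda_a$ defines a finite string $[e]=\{e,\,e/q_a,\,e/q_a^2,\dots,q_a/e\}$. Put
$$E_a=\{e\in\Lambda_a:[e]\cap U_a=\varnothing\},$$
$$\mathcal A_k=\{f\in A':\ f=s_af\text{ on }\{\xi^{a'}=e\}\text{ for all }a\in\Sigma,\ e\in E_a\},$$
where $s_a$ is the reflection in $a$. Call $a$ *integral* if $E_a$ is finite. Let $W_k$ be the group generated by the reflections in the non-integral roots.

Within one coset of $q_a^{\mathbb Z}$, the strings grow with the level and exhaust the coset. This makes the definitions explicit.

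- An ordinary root is integral exactly when $t_a\in q_a^{\mathbb Z}$. If $t_a=q_a^{-m}$ or $t_a=q_a^{m+1}$ with $m\ge0$, then $E_a=\{q_a,\dots,q_a^m\}$.
- A special root is integral exactly when $u_1',\dots,u_4'$ represent all four cosets $\pm q^{\mathbb Z}$, $\pm q^{\frac12+\mathbb Z}$.

The last condition is equivalent to the same condition on $u_1,\dots,u_4$. Indeed, the four cosets form the 2-torsion subgroup of $\mathbb C^\times/q^{\mathbb Z}$. If the $u_i$ represent them, then $u_1'$ is 2-torsion, since $u_1'^2=u_1u_2u_3u_4/q$. Hence $u_i'\equiv(u_1u_1')u_i$ for all $i$. The converse is symmetric.

**Theorem 1.** Let $k$ be arbitrary, and let $p_0\in A_0'$ be any nonconstant element.

1. The centralizers of $D_{p_0}$ in $\mathbb D_{\mathcal R}$, in $\mathbb D_{\mathcal Q}$ and in $\mathbb D_{\mathbb C[[z^{-\Delta}]]}$ coincide. This algebra $Z_k$ does not depend on $p_0$, and
$$\gamma:Z_k\longrightarrow\mathcal A_k$$
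is a $W$-equivariant algebra isomorphism.
2. $Z_k$ is a free $\mathcal C$-module of rank $[W:W_k]$.
3. Let $K\supset\mathcal Q$ be any field to which the translation action of $L'$ extends, such as the meromorphic functions on $V_{\mathbb C}$. Then the centralizer of $\mathcal C$ in $\mathbb D_K$ is $K^{L'}\otimes_{\mathbb C}Z_k$.

Taking $W$-invariants in part 1 recovers [LS, Theorem 3.15], which we do not use.

**Corollary 2.** We have $Z_k=\mathcal C$ if and only if no root is integral. The system is algebraically integrable, meaning that $\gamma(Z_k)$ separates the points of a generic $W$-orbit, if and only if every root is integral.

For example, $Z_k=\mathcal C$ in type $A_2$ at $k=1/2$, where the hypothesis of [LS, Corollary 4.11] fails. For Koornwinder's operator with $n\ge2$, the rank is $1$, $2$, $n!$ or $2^nn!$, according as no roots, only the special roots, only the ordinary roots, or all roots are integral.

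Theorem 1 rests on the following result about the Harish-Chandra series $\Phi$, defined in §2.

**Theorem 3.** For every $k$, the coefficients of $\Phi$ have at most simple poles on $\mathbb T$. Some coefficient has a pole along a prime divisor $H$ if and only if $H$ is a component of $\{\xi^{-a'}=e\}$ for some $a\in\Sigma^+$ and $e\in E_a$.

The rank reduction of [LS] only sees simple roots. Our main new tool is Proposition 7, which transports poles between roots and is valid at every $k$.

## 2. The Harish-Chandra series

We use two standard facts here, and a third in §4.

**(F1)** The map $p\mapsto D_p$ is an algebra homomorphism $A_0'\to\mathbb D_{\mathcal R}^W$, and $\gamma(D_p)=p$ [LS, Lemma 2.7 and Proposition 2.17].

**(F2)** The steps of $D_{m_\nu}$ lie in the convex hull of $W\nu$. The coefficient of $t(\nu)$ is a nonzero constant times a product of factors $(1-rz^a)/(1-r'z^a)$ with $rr'\ne0$ [M, (4.4.12)]. In particular, it is a unit of $\mathcal R$.

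The sources assume $0<q<1$. The three facts are identities between expressions that depend analytically on $\log q$ and $k$, so they hold in our setting too.

Let $\mathbb K=\mathbb C(\mathbb T)$. For $x\in V_{\mathbb C}$, let $q^x\in\mathbb T$ be the point $\nu\mapsto q^{\langle\nu,x\rangle}$. The pairing $L\times L'$ takes rational values, so $q^x\ne1$ for $0\ne x\in L$.

Choose a real linear form $h$ on $V$ that is injective on $L$ and positive on $\Delta$. Let $\mathcal P$ consist of the formal sums
$$\Psi=\sum_{x\in L}z^{-x}\Psi_x(\xi),\qquad\Psi_x\in\mathbb K,$$
that have, for each $M$, only finitely many terms with $h(x)\le M$. It is an algebra under the rule
$$f(\xi)z^{-x}=z^{-x}f(q^x\xi).$$
The sums with coefficients in $\mathbb C$ form a field $\mathcal N$. It contains $\mathcal Q$ and $\mathbb C[[z^{-\Delta}]]$, and $\mathcal N^{L'}=\mathbb C$. We embed $\mathbb D_{\mathcal N}$ in $\mathcal P$ by $t(\nu)=q^{\langle\rho,\nu\rangle}\xi^\nu$. Then $\gamma$ takes the coefficient of $z^0$.

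Write $D_p=\sum_{x\in Q_+}z^{-x}C^p_x$, so that $C_x^p\in A'$ and $C_0^p=p$. If $\Psi$ is supported on $Q_+$, the coefficient of $z^{-x}$ in $D_p\Psi-\Psi p$ is
$$\bigl(p(q^x\xi)-p(\xi)\bigr)\Psi_x+\sum_{0\le v<x}C^p_{x-v}(q^v\xi)\Psi_v.\tag{1}$$

**Lemma 4.** There is a unique $\Phi=\sum_{x\in Q_+}z^{-x}\Gamma_x\in\mathcal P$ with $\Gamma_0=1$ and $D_p\Phi=\Phi p$ for all $p\in A_0'$. For nonconstant $p_0\in A_0'$, the centralizer of $D_{p_0}$ in $\mathcal P$ is $\Phi\mathbb K\Phi^{-1}$.

*Proof.* The exponents of $p_0$ span $V$, because $W$ acts irreducibly. Hence $p_0(q^x\xi)\ne p_0(\xi)$ for $0\ne x\in L$, and the centralizer of $p_0$ in $\mathcal P$ is $\mathbb K$.

By (1), there is a unique normalized solution $\Phi$ of $D_{p_0}\Phi=\Phi p_0$. It is invertible, so the centralizer of $D_{p_0}$ is $\Phi\mathbb K\Phi^{-1}$. In particular, $\Phi^{-1}D_p\Phi$ lies in $\mathbb K$ and therefore equals its constant term $p$. ∎

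Up to the substitution $\xi\mapsto q^{-\rho}\xi^{-1}$, this is the series of [LS, Theorem 4.2]. For any $f\in\mathbb K$ we now put
$$D_f=\Phi f\Phi^{-1}=\sum_{x\in Q_+}z^{-x}C_x^f,\qquad C_0^f=f.$$
We have to decide when $D_f$ is a difference operator.

For a prime divisor $H\subset\mathbb T$, put $\operatorname{ord}_H\Psi=\inf_x\operatorname{ord}_H\Psi_x$. Call $\Psi$ *regular along $H$* if this is nonnegative.

## 3. Resonances

This section follows the pattern of the differential theory [HS, Part I, §4.2]. Call $x\in Q\setminus\{0\}$ a *resonance* of $H$ if $p(q^x\xi)=p(\xi)$ on $H$ for all $p\in A_0'$.

Since $L'$ projects onto $\mathbb Z\upsilon_a$, for $j\in\mathbb Z$ we have
$$q^{ja}\xi=s_a\xi\iff\xi^{-2\upsilon_a}=q_a^j.\tag{2}$$

**Lemma 5.** Let $H$ be a prime divisor.

1. $H$ has at most one resonance. It has one in $Q_+$ exactly when it is a component of $\{\xi^{-a'}=e\}$ with $a\in\Sigma^+$ and $e\in\Lambda_a$. The resonance is then $ja$, where $j$ is the level of $e$.
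2. If $H$ has no resonance in $Q_+$, then $\Phi$ is regular along $H$.
3. If $H$ has a resonance $x\in Q_+$, then $\Phi z^{-x}$ and $\Phi^H:=\Phi-\Phi z^{-x}\Gamma_x$ are regular along $H$. Moreover, for $f\in\mathbb K$,
$$D_f\Phi^H-\Phi^Hf=\Phi z^{-x}\,\Gamma_x\cdot\bigl(f(\xi)-f(q^x\xi)\bigr).\tag{3}$$

*Proof.* 1. Let $x$ be a resonance. Invariants separate $W$-orbits and $H$ is irreducible, so a single $w\in W$ satisfies $q^x\xi=w\xi$ on all of $H$. We have $w\ne1$, since $q^x\neq1$.

Thus $H$ lies in a coset of $\mathbb T^w$, a group of dimension $\dim V^w$. It follows that $w$ is a reflection $s_a$ and that $H$ is a coset of the identity component of $\mathbb T^{s_a}$. So $H$ determines $s_a$, and hence $x$.

Evaluating at $\nu\in L'\cap a^\perp$ gives $\langle\nu,x\rangle=0$. Hence $x\in Q\cap\mathbb Ra=\mathbb Za$. Now (2) gives the remaining assertions.

2. Use (1) and induction on $x$. At each step choose $p$ such that $p(q^x\xi)-p(\xi)$ does not vanish identically on $H$.

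3. The only resonance of $q^xH$ is $-x$. By part 2, $\Phi$ is regular along $q^xH$, which says that $\Phi z^{-x}$ is regular along $H$. Formula (3) follows from $D_f\Phi=\Phi f$.

As in part 2, the $\Gamma_v$ with $v<x$ are regular along $H$. By (1), so is $\Gamma_x\cdot(p(\xi)-p(q^x\xi))$ for every $p\in A_0'$. By (3), so is $D_p\Phi^H-\Phi^Hp$. The coefficients of $\Phi^H$ at $0$ and $x$ are $1$ and $0$. At every other index, (1) and induction show that the coefficient is regular. ∎

In the situation of part 3 we therefore have
$$\operatorname{ord}_H\Phi=\min(0,\operatorname{ord}_H\Gamma_x).\tag{4}$$

## 4. Simple roots

In §§4–5 we fix $a\in\Delta$ and write
$$s=s_a,\quad y=z^{-a},\quad T=t(\upsilon_a),\quad\sigma=q^{\langle\rho,\upsilon_a\rangle},\quad\zeta=\xi^{\upsilon_a}=\sigma^{-1}T,\quad\chi=\zeta+\zeta^{-1}.$$
Thus $Ty=q_ayT$.

We enlarge $L'$ to $L'+\mathbb Z\upsilon_a=\mathbb Z\upsilon_a\oplus X$, where $X\perp a$. This replaces $\mathbb T$ by a finite unramified $s$-equivariant cover, so orders along divisors do not change. The ring of $s$-invariant regular functions on the cover is
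$$B=\mathbb C[\xi^\nu:\nu\in X][\chi].$$
It is a unique factorization domain containing $A_0'$.

The rank one operator is
$$\mathcal L=\beta(y)T+\beta(1/y)T^{-1}+\beta_0(y),\qquad\beta_0(y)=\sigma+\sigma^{-1}-\beta(y)-\beta(1/y),$$
where
$$\beta(y)=\frac{1-t_ay}{\sigma(1-y)}\quad(a\text{ ordinary}),\qquad\beta(y)=\frac{\prod_{i=1}^4(1-u_iy)}{\sigma(1-y^2)(1-qy^2)}\quad(a\text{ special}).$$
Its constant term is $\chi$. For $b\in B$, let $\mathcal L_b$ be obtained by substituting $\mathcal L$ for $\chi$. The map $b\mapsto\mathcal L_b$ is a homomorphism into the $s$-invariant operators, and $\mathcal L_b$ has constant term $b$.

For $c\in Q/\mathbb Za$, write $\Psi^{[c]}=\sum_{x\in c}z^{-x}\Psi_x$. Our third fact is the explicit computation [LS, Proposition 3.13].

**(F3)** If $D$ is a Macdonald or Koornwinder operator, then $D^{[0]}=\mathcal L_b$ for some $b\in B$.

The twist used in [LS] only rescales the shifts from $X$, so it does not affect this statement.

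Let $\phi=\sum_{m\ge0}y^m\phi_m(\zeta)$, with $\phi_0=1$, be the solution of $\mathcal L\phi=\phi\chi$. Then $\mathcal L_b\phi=\phi b$ for all $b\in B$. By (F3), $\phi$ and $\Phi^{[0]}$ satisfy the same recursion (1) for a Macdonald or Koornwinder operator. Hence
$$\Phi^{[0]}=\phi,\qquad D_p^{[0]}=\phi p\phi^{-1}=\mathcal L_p\quad(p\in A_0').\tag{5}$$

**Lemma 6.** Let $H$ be a component of $\{\xi^{-a'}=e\}$, with $a\in\Delta$ and $e\in\Lambda_a$. Then $\operatorname{ord}_H\Phi$ is $-1$ if $e\in E_a$, and $0$ otherwise.

*Proof.* Let $j$ be the level of $e$. By (4) and (5), $\operatorname{ord}_H\Phi=\operatorname{ord}_H\phi$.

*Ordinary roots.* Here $\sigma^2=t_a$, $\beta_0=0$ and $\zeta^2=\xi^{a'}$. Comparing coefficients in $(1-y)\mathcal L\phi=(1-y)\phi\chi$ gives
$$\phi_m=\prod_{l=1}^m\frac{q_a}{t_a}\,\frac{(1-t_aq_a^{l-1})(1-t_aq_a^{l-1}\zeta^2)}{(1-q_a^l)(1-q_a^l\zeta^2)}.$$
At $\zeta^2=q_a^{-j}$, only the denominator with $l=j$ vanishes, and its zero is simple. So some $\phi_m$ has a pole exactly when $\phi_j$ does. This happens exactly when $t_a\notin\{q_a^{1-j},\dots,q_a^j\}=[e]$.

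*Special roots.* Here $\sigma=u_1'$ and $\zeta=\xi^{a'}$. For $N\ge0$ put $\zeta_N=\sigma^{-1}q^{-N}$, the eigenvalue of the operator $\zeta$ on the function $y^{-N}$. Put
$$\psi_N=y^{-N}\prod_{l=0}^{N-1}(1-u_1q^ly)(1-u_1^{-1}q^{-l}y).$$
The Askey–Wilson operator has the classical bidiagonal action
$$\mathcal L\psi_N=(\zeta_N+\zeta_N^{-1})\psi_N+\mu(\zeta_N)\psi_{N-1},$$
$$\mu(\zeta)=\frac{qu_1'}{u_1}\,\zeta^2\Bigl(1-\frac1{u_1'\zeta}\Bigr)\prod_{i=2}^4\Bigl(1-\frac{u_i'}{q\zeta}\Bigr).$$
For generic parameters this is a restatement of the ${}_4\phi_3$ formula for its polynomial eigenfunctions [AW]. It holds for all parameters by continuity.

By the $q$-binomial theorem, $\psi_N=y^{-N}\sum_{l\ge0}y^lJ_l(\zeta_N)$, where the $J_l$ are Laurent polynomials independent of $N$ and $J_0=1$. Put $J=\sum_l y^lJ_l(\zeta)$. Then
$$\mathcal LJ=J\bigl(\chi+y\mu(\zeta)\bigr),$$
because the coefficients of both sides agree at every $\zeta_N$. Solving the resulting two-term recursion gives $\phi=JG$, where
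$$G=\sum_{m\ge0}y^m\prod_{l=1}^m\frac{-q^l\zeta\,\mu(q^{l-1}\zeta)}{(1-q^l)(1-q^l\zeta^2)}.$$
Both $J$ and $J^{-1}$ have Laurent polynomial coefficients, so $\operatorname{ord}_H\phi=\operatorname{ord}_HG$.

As before, $G$ has at most a simple pole at $\zeta=1/e$. It has a pole exactly when $\mu(q^{l-1}/e)\ne0$ for $1\le l\le j$. This says that $[e]$ avoids $u_1',q/u_2',q/u_3',q/u_4'$. The string $[e]$ is stable under $u\mapsto q/u$, so the condition is $e\in E_a$. ∎

## 5. Reflecting the poles

**Proposition 7.** Let $a\in\Delta$, and let $H$ be a prime divisor on which $\xi^{a'}$ is nonconstant. Then $\operatorname{ord}_H\Phi=\operatorname{ord}_{s_aH}\Phi$.

We keep the notation of §4 and replace $H$ by a prime divisor above it in the cover. The idea is to obtain each $\Phi^{[c]}$ from $\phi$ by applying an $s$-invariant operator with rational coefficients.

For $c=x+\mathbb Za$, let $\mathcal E_c$ be the space of $s$-invariant difference operators with coefficients in $z^{-x}\mathbb C(y)$. Then $\mathcal E_c\mathcal E_{c'}\subset\mathcal E_{c+c'}$ and $\mathcal L_b\in\mathcal E_0$. We also have
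$$D_p^{[c]}\in\mathcal E_c\qquad(p\in A_0').\tag{6}$$
Indeed, $\mathcal R$ is generated by the functions $(1-rz^{-\alpha})^{-1}$ with $\alpha\in\Sigma^+$. Leave those with $\alpha=a$ unexpanded, and expand the others geometrically. Each class $c$ receives finitely many terms. This expansion commutes with $s$, because $s$ permutes $\Sigma^+\setminus\{a\}$. So (6) follows from the invariance of $D_p$.

**Lemma 8.** For every $c$ there are $0\ne b\in B$ and $E\in\mathcal E_c$ with $\Phi^{[c]}b=E\phi$.

*Proof.* Let $N_c$ be the set of $\Psi$ such that $\Psi b\in\mathcal E_c\phi$ for some nonzero $b\in B$. Since $\phi b=\mathcal L_b\phi$, this is a right vector space over $\operatorname{Frac}B$. Also $\mathcal E_{c'}N_c\subset N_{c+c'}$.

We may assume that $c$ is in the image of $Q_+$. We induct on the sum of its coordinates with respect to $\Delta\setminus\{a\}$. The case $c=0$ is (5).

Let $c\ne0$. Take the component of class $c$ in $D_p\Phi=\Phi p$. By (5), (6) and induction,
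$$\mathcal L_p\Phi^{[c]}\equiv\Phi^{[c]}p\pmod{N_c}\qquad(p\in A_0').$$
Choose $\nu\in L'\cap a^\perp$ with $\langle\nu,c\rangle\ne0$, and write
$$F(Y)=\prod_{w\in W}(Y-\xi^{w\nu})=\sum_mY^mp_m,\qquad p_m\in A_0'.$$
Since $\xi^\nu\in B$ and $F(\xi^\nu)=0$, we have $\sum_m\xi^{m\nu}\mathcal L_{p_m}=0$. Therefore, modulo $N_c$,
$$0=\sum_m\xi^{m\nu}\mathcal L_{p_m}\Phi^{[c]}\equiv\sum_m\xi^{m\nu}\Phi^{[c]}p_m=\Phi^{[c]}F\bigl(q^{\langle\nu,c\rangle}\xi^\nu\bigr).$$
The last factor lies in $B$, and it is nonzero because $q^{\langle\nu,c\rangle}\neq1$. Hence $\Phi^{[c]}\in N_c$. ∎

Put $\nabla=\beta(y)T-\beta(1/y)T^{-1}$. This operator changes sign under $s$.

Let $\mathbb F=\mathbb C(H)$. By hypothesis, $\zeta\in\mathbb F$ is transcendental over $\mathbb C$, so $\phi$ restricts to a series in $\mathbb F[[y]]$. Left multiplication by $T$ acts on $\mathbb F((y))$ by $\psi(y)\mapsto\sigma\zeta\,\psi(q_ay)$.

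**Lemma 9.** There is no $\omega\in\mathbb F(y)$ with $\omega(1/y)=-\omega(y)$ and $\nabla\phi=\omega\phi$.

*Proof.* Suppose there is one, and put
$$r(y)=\frac{\chi-\beta_0(y)+\omega(y)}{2\beta(y)}\in\mathbb F(y).$$
Adding and subtracting the equations $\mathcal L\phi=\chi\phi$ and $\nabla\phi=\omega\phi$ gives
$$T\phi=r(y)\phi,\qquad T^{-1}\phi=r(1/y)\phi.$$
Setting $y=0$ gives $r(0)=\sigma\zeta$ and $r(\infty)=(\sigma\zeta)^{-1}$.

The first equation also gives $T^{-1}\phi=\phi/r(y/q_a)$. Hence
$$\beta(y)r(y)+\frac{\beta(1/y)}{r(y/q_a)}=\chi-\beta_0(y).$$
At a point $y_0\in\overline{\mathbb F}\setminus\mathbb C$, the functions $\beta(y)$ and $\beta(1/y)$ are regular and nonzero, and $\beta_0$ is regular. So $r$ has a pole of order $m$ at $y_0$ exactly when it has a zero of order $m$ at $y_0/q_a$.

The product of all zeros of $r$ divided by the product of all its poles, counted with multiplicity, therefore lies in $\mathbb C$. But this quotient equals $r(0)/r(\infty)=\sigma^2\zeta^2$, which is transcendental. ∎

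*Proof of Proposition 7.* Elements of $B$ have the same order along $H$ and $sH$. By Lemma 8, it suffices to prove the same for $E\phi$, where $0\neq E\in\mathcal E_c$ and $c=x+\mathbb Za$.

For $m\ge1$, the operators $\mathcal L^m$ and $\nabla\mathcal L^{m-1}$ have equal nonzero coefficients of $T^m$ and opposite nonzero coefficients of $T^{-m}$. So the operators $\mathcal L^m$ and $\nabla\mathcal L^m$, for $m\ge0$, form a left $\mathbb C(y)$-basis of $\mathbb C(y)[T^{\pm1}]$.

Given a $\mathbb C$-basis $(b_i)$ of $B$, we can thus write uniquely
$$E=\sum_i(f_i+g_i\nabla)\mathcal L_{b_i},\qquad f_i,g_i\in z^{-x}\mathbb C(y).$$
Invariance of $E$ gives $sf_i=f_i$ and $sg_i=-g_i$. Put $f=\sum f_i\otimes b_i$ and $g=\sum g_i\otimes b_i$. As series in $z$ whose coefficients are functions of $\xi$,
$$E\phi=f\cdot\phi+g\cdot(\nabla\phi),$$
where the dots denote commutative multiplication.

The elements of $B$ vanishing on $H$ form a height one prime ideal $(\varpi)$, and $sH$ gives the same ideal. Divide $f$ and $g$ by the largest power of $\varpi$ that divides both. This changes the two orders equally. Now the restrictions $\bar f,\bar g\in z^{-x}\mathbb F(y)$ are not both zero.

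Suppose that $\bar f\phi+\bar g\nabla\phi=0$. Then $\bar g\ne0$, and $\omega=-\bar f/\bar g$ contradicts Lemma 9. So the order along $H$ is zero. The same argument applies to $sH$. ∎

*Proof of Theorem 3.* By Lemma 5, we need only consider a component $H$ of $\{\xi^{-\alpha'}=e\}$ with $\alpha\in\Sigma^+$ and $e\in\Lambda_\alpha$. If $\alpha$ is simple, apply Lemma 6.

Otherwise choose $a\in\Delta$ such that $s_a\alpha$ is positive and has smaller height. The roots $a$ and $\alpha$ are not proportional, so $\xi^{a'}$ is nonconstant on $H$. Proposition 7 gives $\operatorname{ord}_H\Phi=\operatorname{ord}_{s_aH}\Phi$. Now $s_aH$ is a component of $\{\xi^{-(s_a\alpha)'}=e\}$, and $E_{s_a\alpha}=E_\alpha$. Induction on the height finishes the proof. ∎

## 6. The centralizer

We return to the lattice $L'$. We first decide when $D_f$ has no poles in $\xi$. We then show that in this case it has finitely many steps and rational coefficients.

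**Lemma 10.** For $f\in\mathbb K$, all the $C_x^f$ lie in $A'$ if and only if $f\in\mathcal A_k$.

*Proof.* Since $C_0^f=f$, we may assume $f\in A'$. The conditions defining $\mathcal A_k$ for $a$ and for $-a$ are equivalent. So by Theorem 3, (2) and (4), $f\in\mathcal A_k$ is equivalent to the following condition:

$(*)$ Whenever $H$ has a resonance $x\in Q_+$, the function $\Gamma_x\cdot(f(\xi)-f(q^x\xi))$ is regular along $H$.

If all the $C^f_x$ lie in $A'$, the left side of (3) is regular along $H$. Its coefficient of $z^{-x}$ gives $(*)$.

Conversely, assume $(*)$. Put $\Phi^H=\Phi$ when $H$ has no resonance in $Q_+$. By Lemma 5, both $\Phi^H$ and $D_f\Phi^H$ are regular along $H$, for every $H$. The coefficient of $z^{-x}$ in $D_f\Phi^H$ is
$$C_x^f(\xi)+\sum_{0<v\le x}C^f_{x-v}(q^v\xi)\,\Phi^H_v.$$
By induction on $x$, the function $C_x^f$ is regular along every prime divisor. Hence it lies in $A'$. ∎

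For $\ell\in V$, let $\deg_\ell$ of a Laurent polynomial be the maximum of $\langle\ell,\nu\rangle$ over its exponents $\nu$. Define $\deg_\ell$ of a difference operator in the same way, using its steps. Extend it to $\mathbb K$ by $\deg_\ell(f/g)=\deg_\ell f-\deg_\ell g$. It is unchanged by $\xi\mapsto q^x\xi$.

**Lemma 11.** If $f\in\mathcal A_k$, then $D_f\in\mathbb D_{\mathbb C[[z^{-\Delta}]]}$.

*Proof.* Fix $\ell\in V$. We claim that $\deg_\ell\Gamma_x\le0$ for all $x$.

For $x\ne0$, choose $\nu\in L'$ in a closed Weyl chamber containing $\ell$, with $\langle\nu,x\rangle\ne0$. Take $p=m_\nu$. Then $p(q^x\xi)-p(\xi)$ has degree exactly $\langle\ell,\nu\rangle$. By (F2), every $C^p_v$ has degree at most $\langle\ell,\nu\rangle$. The claim follows from (1) by induction.

The coefficients of $\Phi^{-1}=\sum_m(1-\Phi)^m$ satisfy the same bound. Hence $\deg_\ell C_x^f\le\deg_\ell f$ for all $\ell$ and $x$. By Lemma 10, the $C_x^f$ are Laurent polynomials. Their exponents therefore all lie in the Newton polytope of $f$, so $D_f$ has finitely many steps. ∎

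The next lemma adapts Schur's leading-term argument for commuting differential operators. Let $K$ be as in Theorem 1(3), and put $K_0=K^{L'}$, which is central in $\mathbb D_K$. Write $Z(K)$ and $Z(\mathcal R)$ for the centralizers of $\mathcal C$ in $\mathbb D_K$ and $\mathbb D_{\mathcal R}$.

**Lemma 12.** We have $Z(K)=K_0\otimes_{\mathbb C}Z(\mathcal R)$. Moreover, $\gamma$ is $W$-equivariant on $Z(\mathcal R)$.

*Proof.* Choose strictly dominant $\ell\in V$ and $\delta\in L'$, with $\langle\ell,L'\rangle\subset\mathbb Z$. Put $\Theta=D_{m_\delta}$ and $d=\langle\ell,\delta\rangle$.

For dominant $\nu$, (F2) shows that the top-degree part $e_\nu$ of $D_{m_\nu}$ is a unit of $\mathcal R$ times $t(\nu)$. By (F1), the $e_\nu$ commute with each other.

Let $0\ne D\in Z(K)$. For large $N$, all steps in the top-degree part of $\Theta^ND$ are dominant. Write this part as $\sum c_\mu e_\mu$ with $c_\mu\in K$. It commutes with every $e_\nu$, so each $c_\mu$ is fixed by all dominant translations. Thus $c_\mu\in K_0$. Subtracting $\sum c_\mu D_{m_\mu}$ from $\Theta^ND$ lowers its degree by at least one and leaves an element of $Z(K)$.

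Iterating, for every $M$ we find $N\ge0$ and $P\in K_0\mathcal C$ with
$$\deg_\ell(\Theta^ND-P)<Nd-M.\tag{7}$$

Suppose some coefficient $d_\nu$ of $D$ lies outside the ring $K_0\mathcal R$. Choose one with $\langle\ell,\nu\rangle$ maximal, and take $M\ge-\langle\ell,\nu\rangle$. The coefficient of $t(N\delta+\nu)$ in $\Theta^ND$ is a unit of $\mathcal R$ times a translate of $d_\nu$, plus an element of $K_0\mathcal R$. By (7) it equals a coefficient of $P$. This forces $d_\nu\in K_0\mathcal R$, a contradiction.

The fields $K_0$ and $\mathcal Q$ are linearly disjoint over $\mathbb C$. To see this, take a shortest $\mathcal Q$-linear relation among $\mathbb C$-independent elements of $K_0$, with one coefficient equal to 1. Subtracting its translates shows that all its coefficients lie in $\mathcal Q^{L'}=\mathbb C$, a contradiction.

We can therefore write $D=\sum c_iD_i$ with $D_i\in\mathbb D_{\mathcal R}$ and with $c_i\in K_0$ independent over $\mathcal Q$. Each $D_i$ then commutes with $\mathcal C$. This proves the first assertion.

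Now take $K=\mathcal Q$ and $D\in Z(\mathcal R)$, so that $P=D_p$ in (7) for some $p\in A_0'$. For $w\in W$ put $f=\gamma(D)$ and $g=w^{-1}\gamma(w(D))$. Apply $\gamma$ to $\Theta^ND-D_p$ and to its image under $w$. Since $\Theta$ and $D_p$ are invariant, both $m_\delta^Nf-p$ and $m_\delta^Ng-p$ have degree less than $Nd-M$. Thus $\deg_\ell(f-g)<-M$ for every $M$, and $f=g$. ∎

*Proof of Theorem 1(1) and (3).* By Lemmas 4, 10 and 11, the centralizer of $D_{p_0}$ in $\mathbb D_{\mathcal N}$ is $\{D_f:f\in\mathcal A_k\}$. This does not depend on $p_0$, so it equals $Z(\mathcal N)$. By Lemma 12 it equals $Z(\mathcal R)$.

The three coefficient rings in part 1 lie between $\mathcal R$ and $\mathcal N$, so they all give this centralizer. Finally, $\gamma(D_f)=f$. Equivariance and part 3 follow from Lemma 12. ∎

*Proof of Corollary 2.* Let $\mathcal A^\circ\subset A'$ be the $W$-stable algebra obtained by imposing the conditions of $\mathcal A_k$ only for integral roots.

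For a non-integral root $a$, the conditions make $f-s_af$ vanish on infinitely many hypersurfaces, so they say that $f=s_af$. Hence
$$\mathcal A_k=(\mathcal A^\circ)^{W_k}.\tag{8}$$
The element $\Pi=\prod_{a\text{ integral}}\prod_{e\in E_a}(\xi^{a'}-e)$ lies in $A_0'$, and $\Pi A'\subset\mathcal A^\circ$. Therefore
$$\Pi\,(A')^{W_k}\subset\mathcal A_k\subset(A')^{W_k}.$$
So $\mathcal A_k$ has fraction field $\mathbb K^{W_k}$, and it has rank $[W:W_k]$ over $A_0'$.

We have $W_k=1$ exactly when every root is integral. If no root is integral, then $W_k=W$ and $\mathcal A_k=A_0'$. If some orbit of roots is integral, consider the character of $W$ that is $-1$ on the reflections of that orbit and $1$ on all other reflections. Its kernel contains $W_k$, so $W_k\ne W$. ∎

## 7. Freeness

As in [BEF, Remark 6.4], we pass to formal neighbourhoods. There we construct a triangular basis, in the manner of the flow-up bases of equivariant cohomology. Let $S$ be the ring of formal power series in $v\in V_{\mathbb C}$.

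**Lemma 13.** Let $\Sigma_0\subset V$ be a reduced root system, possibly reducible or of smaller rank, with Weyl group $G$. Let $m:\Sigma_0\to\mathbb Z_{\ge0}$ be $G$-invariant. Let $\lambda\in V$ pair integrally with $\Sigma_0^\vee$. Then the tuples $(f_\mu)_{\mu\in G\lambda}$ of elements of $S$ satisfying
$$f_\mu\equiv f_{s_a\mu}\bmod\langle a,v\rangle\qquad\text{whenever }1\le\langle\mu,a^\vee\rangle\le m_a\tag{9}$$
form a free $S$-module.

*Proof.* Fix an auxiliary $q_0\in(0,1)$ and a positive system $\Sigma_0^+$, which we use to order $G\lambda$. Chalykh's normalized Baker–Akhiezer function has entire coefficients $K_x(\mu)$, indexed by $x\in\mathbb Z\Sigma_0$, with the following properties.

- $K_x=0$ unless $x\ge0$.
- $K_0(\mu)$ is a nowhere vanishing function times $\prod_{a>0}\prod_{j=1}^{m_a}\bigl(1-q_0^{\langle\mu,a^\vee\rangle-j}\bigr)$.
- $K_x(\mu)=K_{x-ja}(\mu-ja)$ whenever $a>0$ and $\langle\mu,a^\vee\rangle=j\in\{1,\dots,m_a\}$.

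The first two properties are its support and normalization, as recalled in [LS, Definition 4.12]. The third is its quasi-invariance in the spectral variable, given by the duality theorem [C, Theorem 4.7]. For reducible $\Sigma_0$, take the product of the Baker–Akhiezer functions of the components, pulled back by orthogonal projection.

For $\nu\in G\lambda$, define a tuple $F^\nu$ by $F^\nu_\mu(v)=K_{\mu-\nu}(\mu+v)$. By the third property, it satisfies (9). It vanishes unless $\mu\ge\nu$. Its entry $F^\nu_\nu$ is a unit of $S$ times
$$\prod_{a>0,\ 1\le\langle\nu,a^\vee\rangle\le m_a}\langle a,v\rangle.$$

Refine the order on $G\lambda$ to a total order. Let $f$ satisfy (9), and let $\nu$ be its first index with $f_\nu\ne0$. For each $a$ in the product we have $s_a\nu<\nu$, so $\langle a,v\rangle$ divides $f_\nu$. These linear forms are pairwise coprime, so $F_\nu^\nu$ divides $f_\nu$. Subtracting a multiple of $F^\nu$ and repeating shows that the $F^\nu$ span. They are independent by triangularity. ∎

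*Proof of Theorem 1(2).* The rank was computed in §6. In all three cases $A_0'$ is a polynomial ring, so by the Quillen–Suslin theorem it suffices to prove that $\mathcal A_k$ is projective. By (8), it is a direct summand of the finite $A_0'$-module $\mathcal A^\circ$. So it suffices to prove that the completion $\widehat{\mathcal A}$ of $\mathcal A^\circ$ at each maximal ideal of $A_0'$ is free over the corresponding completion of $A_0'$.

Such an ideal corresponds to a $W$-orbit $O\subset\mathbb T$. The module $\mathcal A^\circ$ is the kernel of the $A_0'$-linear map
$$A'\to\bigoplus_{a\text{ integral},\ e\in E_a}A'/(\xi^{a'}-e),\qquad f\mapsto(f-s_af).$$
Completion is exact. In the coordinates $f_\eta(v)=f(q^v\eta)$, we obtain
$$\widehat{\mathcal A}=\bigl\{(f_\eta)\in S^O:\ f_\eta\equiv f_{s_a\eta}\bmod\langle a,v\rangle\text{ if }a\text{ is integral and }\eta^{a'}\in E_a\bigr\}.$$

Fix $\eta\in O$. Let $\Sigma_0$ be the root system of those $a\in\Sigma$ for which $s_a$ preserves the coset $q^Q\eta$, and let $G$ be its Weyl group. The group $G$ depends only on this coset, so the sets $G\eta$ partition $O$. By (2), every congruence involving a point of $G\eta$ has $a\in\Sigma_0$. Thus $\widehat{\mathcal A}$ is a product over the sets $G\eta$.

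The finite group $G$ acts on $q^Q\eta\cong Q$ by affine maps. Averaging gives a fixed point $-\lambda\in V$, so that
$$w\eta=q^{w\lambda-\lambda}\eta,\qquad w\lambda-\lambda\in Q\qquad(w\in G).$$
In particular, $\lambda$ pairs integrally with $\Sigma_0^\vee$, and $\mu\mapsto\eta_\mu=q^{\mu-\lambda}\eta$ is a $G$-equivariant bijection $G\lambda\to G\eta$.

For $a\in\Sigma_0$ and $j=\langle\mu,a^\vee\rangle$, formula (2) gives $\eta_\mu^{2\upsilon_a}=q_a^j$. So $\eta_\mu^{a'}\in\Lambda_a$ exactly when $j\ge1$, and its level is then $j$. All the values $\eta_\mu^{a'}$ lie in the coset $\eta^{a'}q_a^{\mathbb Z}$, which depends only on the orbit $Ga$.

For integral $a$, let $m_a$ be the largest level of an element of $E_a$ in that coset, or $0$ if there is none. For non-integral $a$, put $m_a=0$. The strings in a coset are nested, so the congruences on $G\eta$ are exactly (9).

By Lemma 13, $\widehat{\mathcal A}$ is a finite free $S$-algebra. Its local factors are therefore Cohen–Macaulay of dimension $n$. It is also finite over the completion of $A_0'$, which is a regular local ring of dimension $n$. By the Auslander–Buchsbaum formula, it is free over that ring. ∎
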